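\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\F{\mathcal F}
\def\one{\mathbf 1}
\newcommand{\e}{\epsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Supercongruences for the Ap\'ery numbers of a root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite root system. The normalized coefficients of the fundamental Whittaker function for $R$ are integers $A(\nu)$ indexed by the positive cone in the root lattice. In small ranks they include the binomial coefficients and both sequences of Ap\'ery numbers. We prove that $A(p^r\nu)\equiv A(p^{r-1}\nu) \pmod{p^{3r}}$ for every root system and all primes $p\geq 5$. This follows from a congruence modulo the cube of a cyclotomic polynomial for the $q$-analogues of these numbers. We also obtain Lucas congruences and their refinement modulo $p^2$. The proofs are the same in all types and use no binomial sum for $A(\nu)$. They rest on the Steinberg factorization, at a root of unity, of the quantum Verma module with highest weight $-\rho$.
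\end{abstract}

\maketitle

\section{Introduction}

The Ap\'ery numbers $a_m=\sum_k\binom mk^2\binom{m+k}k^2$ satisfy the supercongruences $a_{p^rm}\equiv a_{p^{r-1}m}\pmod{p^{3r}}$ for all primes $p\geq5$. The case $r=1$ was conjectured in \cite{CCC} and proved by Gessel \cite{Ge} and Mimura \cite{Mi}. The general case is due to Coster \cite{Co}, see also \cite{Be}. Binomial coefficients have the same property by classical results of Ljunggren and Jacobsthal, see \cite{Gr}. More recently Straub found multivariate versions \cite{St14} and $q$-analogues modulo cubes of cyclotomic polynomials \cite{St19}, and Gorodetsky \cite{Go} showed how such $q$-congruences give the full modulus $p^{3r}$. All these proofs work with the terms of an explicit binomial sum.

These examples belong to a family indexed by root systems. Let $R$ be a root system with simple roots $\alpha_1,\dots,\alpha_n$. For $\nu=\sum\nu_i\alpha_i$ with all $\nu_i\geq0$ define $A(\nu)$ by $A(0)=1$ and the Toda recursion
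$$(\nu,\nu)A(\nu)=\sum_i(\alpha_i,\alpha_i)\,\nu_i^2\,A(\nu-\alpha_i).$$
Type $A_2$ gives the binomial coefficients. The diagonal values in types $A_3$ and $B_2$ are the two Ap\'ery sequences, see \cite{OC} and \cite{La}. Much less is known about the arithmetic of the rest of the family. Even the integrality of $A(\nu)$ in all types is a recent theorem of Labelle \cite{La}. Multiple binomial sums are available in types $A$ and $B$, but we know of none in types $E$ and $F$. As far as we are aware it has been open whether the supercongruences extend beyond small rank, although we have not seen this recorded as a conjecture.

In this paper we settle the question. We prove (Section 5) that for every root system
$$A(p^r\nu)\equiv A(p^{r-1}\nu)\pmod{p^{3r}}\qquad\text{for all } p\geq5,\ r\geq1 \text{ and all }\nu.$$
The exponent is sharp in general. For $p=2,3$ we get only weaker statements. We also prove the Lucas congruences for $A(\nu)$, together with a version modulo $p^2$.

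The main step (Section 4) concerns the $q$-analogues $A_\nu(q)\in\Z[q]$ from \cite{La}. We determine $A_{\ell\mu}(q)$ modulo $\Phi_\ell(q)^3$, where $\Phi_\ell$ is the $\ell$-th cyclotomic polynomial. For simply laced $R$ and any $\ell\geq2$ the answer is
$$A_{\ell\mu}(q)\equiv A_\mu(q^{\ell^2})-\frac{\ell^2-1}{24}(q^\ell-1)^2\Bigl(\sum_{\{i,k\}}\mu_i\mu_k\Bigr)A(\mu)\pmod{\Phi_\ell(q)^3},$$
the sum being over the edges of the Dynkin diagram. In type $A_2$ this is Straub's $q$-analogue of Ljunggren's congruence. The passage from here to the modulus $p^{3r}$ follows Gorodetsky.

The recursion for $A(\nu)$ is of little use modulo $p$, since it involves division by $(\nu,\nu)$. We therefore expand around a complex root of unity, where this division is harmless. What we need in addition comes from representation theory. The polynomial $A_\nu(q)$ is a pairing of two Whittaker vectors in the quantum Verma module with highest weight $-\rho$ (Section 2). At a root of unity this module is simple, and it is the tensor product of the Steinberg module and a Frobenius twist, see \cite{AM} and \cite[Section 6.2]{An}. We show that the Whittaker vectors factor accordingly, and that this determines their pairing one order further than one might expect (Section 3). The recursion for the $A_{\ell\mu}(q)$ then closes up to the order required. Section 6 contains examples in small ranks.

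\section{Ap\'ery numbers and Whittaker vectors}

In this section we fix notation and state the results from the literature on which we rely.

\subsection{The numbers $A(\nu)$}
Let $R$ be an irreducible reduced root system with simple roots $\alpha_1,\dots,\alpha_n$. We write $(\alpha_i,\alpha_i)=2d_i$, with $d_i=1$ for short roots, and set $\alpha_i^\vee=\alpha_i/d_i$ and $a_{ik}=(\alpha_i^\vee,\alpha_k)$. Let $Q$ be the root lattice and $Q^+=\sum\Z_{\geq0}\alpha_i$. For $\nu=\sum\nu_i\alpha_i\in Q^+$ we put $|\nu|=\sum\nu_i$, $\nu!=\prod\nu_i!$ and
$$N(\nu)=\tfrac12(\nu,\nu),\qquad D(\nu)=\sum_id_i\nu_i^2-N(\nu),\qquad m_i(\nu)=-\sum_{k\neq i}(\alpha_i,\alpha_k)\nu_k.$$
Note that $D(\nu)-D(\nu-\alpha_i)=m_i(\nu)$. Anything indexed by an element of $Q\setminus Q^+$ is understood to be $0$.

\begin{defn}
The Ap\'ery numbers of $R$ are given by $A(0)=1$ and
\begin{equation}\label{toda}
N(\nu)A(\nu)=\sum_id_i\nu_i^2A(\nu-\alpha_i),\qquad\nu\in Q^+.
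\end{equation}
\end{defn}

\subsection{The polynomials $A_\nu(q)$}
Set $(x;q)_m=\prod_{s=0}^{m-1}(1-xq^s)$, $q_i=q^{d_i}$ and $(q)_\nu=\prod_i(q_i;q_i)_{\nu_i}$. Following \cite{FFJMM} and \cite{La} we define $J_\nu=J_\nu(q)\in\Q(q)$ by $J_0=1$ and
\begin{equation}\label{ferm}
J_\nu=\sum_{0\leq\beta\leq\nu}\frac{q^{N(\beta)}}{(q)_{\nu-\beta}}J_\beta ,
\end{equation}
and we set $A_\nu(q)=(q)_\nu^2J_\nu(q)$.

\begin{thm}[{\cite[Theorem 1.1 and Remark 1.2]{La}}]\label{integral}
For all $\nu\in Q^+$ we have $A_\nu(q)\in\Z[q]$ and $A_\nu(1)=A(\nu)$.
\end{thm}

We shall use \eqref{ferm} in inverted form. The inverse of the series $\sum_mz^m/(q;q)_m$ is
$$e(z;q)=\sum_{m\geq0}\frac{(-1)^mq^{m(m-1)/2}}{(q;q)_m}z^m=\exp\Bigl(-\sum_{m\geq1}\frac{z^m}{m(1-q^m)}\Bigr).$$
Write $\prod_ie(z_i;q_i)=\sum_\kappa e_\kappa(q)z^\kappa$, where $z^\kappa=\prod z_i^{\kappa_i}$. Then \eqref{ferm} is equivalent to
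\begin{equation}\label{inv}
q^{N(\nu)}J_\nu=\sum_{\kappa\in Q^+}e_\kappa(q)J_{\nu-\kappa}.
\end{equation}

In rank one we need a solution depending on a parameter $t$. Put
$$c_j(t;q)=\frac1{(q;q)_j\,(tq;q)_j}.$$
A limiting case of the $q$-Chu--Vandermonde sum says that $\sum_{j=0}^mt^jq^{j^2}c_j(t;q)/(q;q)_{m-j}=c_m(t;q)$. Equivalently,
\begin{equation}\label{rankone}
e(z;q)\sum_jc_j(t;q)z^j=\sum_jt^jq^{j^2}c_j(t;q)z^j .
\end{equation}
Taking $t=1$ we see that $A_{m\alpha_i}(q)=1$ for all $m\geq0$.

\subsection{The Verma module with highest weight $-\rho$}
Let $U$ be the quantum group for $R$ over $\Q(v)$, where $v^2=q$. We use the standard generators $E_i,F_i,K_i^{\pm1}$, so that $[E_i,F_i]=(K_i-K_i^{-1})/(v_i-v_i^{-1})$ with $v_i=v^{d_i}$. We write $[m]_i=(v_i^m-v_i^{-m})/(v_i-v_i^{-1})$. Let $\cA=\Z[v,v^{-1}]$, and let $U^-_\cA$ be the $\cA$-algebra generated by the divided powers $F_i^{(m)}$.

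Let $V$ be the Verma module with highest weight $-\rho$ and generator $\one$. We denote its $(-\rho-\nu)$-weight space by $V_\nu$. The lattice $V_\cA=U^-_\cA\one$ is free of rank one over $U^-_\cA$ and is stable under all $E_i^{(m)}$. The contravariant form on $V$ is the symmetric bilinear form with $\langle\one,\one\rangle=1$ and $\langle F_ix,y\rangle=\langle x,E_iy\rangle$. Finally we set
$$b_i(\nu)=\sum_{k<i}(\alpha_i,\alpha_k)\nu_k .$$

\begin{thm}[{\cite[Theorem 3.1]{FFJMM}, \cite[Theorem 3.1 and Section 4]{La}}]\label{whit}
\leavevmode
\begin{enumerate}
\item The contravariant form is a perfect pairing on each weight space of $V_\cA$.
\item There are vectors $w^+_\nu,w^-_\nu\in V_\cA\cap V_\nu$ with $w_0^\pm=\one$ and
\begin{equation}\label{Ew}
E_iw^\pm_\nu=v^{\pm b_i(\nu)}[\nu_i]_i\,w^\pm_{\nu-\alpha_i}\quad\text{for all } i \text{ and }\nu.
\end{equation}
\item We have $A_\nu(v^2)=(-1)^{|\nu|}v^{D(\nu)}\langle w^+_\nu,w^-_\nu\rangle$.
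\end{enumerate}
\end{thm}

\begin{rem}
Here is the translation from \cite{La}. Choose weights $\gamma_i$ with $(\gamma_i,\nu)=b_i(\nu)$. The two Whittaker vectors used there, which go back to Etingof \cite{Et} and Sevostyanov \cite{Se}, are the solutions $\theta^\pm=\sum\theta^\pm_\nu$ of $E_iK_{\pm\gamma_i}\theta^\pm=\theta^\pm$ with $\theta_0^\pm=\one$. (We identify the quantum group with parameter $v^{-1}$ with $U$ by inverting the $K_i$.) Our vectors are
$$w^\pm_\nu=v^{\mp\sum_i\nu_i(\gamma_i,\rho)}\prod_i[\nu_i]_i!\;\theta^\pm_\nu.$$
By \eqref{Ew} they pair integrally with all monomials in divided powers, so they lie in $V_\cA$ by (1).
\end{rem}

\section{Steinberg factorization of the Whittaker vectors}

We call an integer $\ell\geq2$ \emph{admissible} if it is prime to all $d_i$, and if $\ell\neq2$ when $R$ has type $G_2$. Then $\ell>-a_{ik}$ for all $i\neq k$. In this section and the next, $\ell$ is admissible and $\zeta\in\C$ is a primitive $\ell$-th root of unity.

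\subsection{Specialization}
Choose $\xi$ with $\xi^2=\zeta$, and put $\sigma=\xi^\ell=\pm1$. Let $\O=\C[[\e]]$. We embed $\Q(v)$ into $\C((\e))$ by
$$v=\xi e^{\e/2},\qquad q=\zeta e^\e .$$
Set $V_\O=V_\cA\otimes_\cA\O$. A bar will denote reduction modulo $\e$. Thus $\bar V$ and $\bar U^-$ are the specializations of $V_\cA$ and $U^-_\cA$ at $v=\xi$. Each $\zeta^{d_i}$ is a primitive $\ell$-th root of unity. Hence $[m]_i\in\e\O$ if and only if $\ell\mid m$, and
\begin{equation}\label{period}
[m+\ell s]_i\equiv\sigma^{d_is}[m]_i\pmod\e .
\end{equation}
Also $(q_i;q_i)_m$ has order $\lfloor m/\ell\rfloor$ in $\e$. So Theorem \ref{integral} gives
\begin{equation}\label{pole}
J_\nu\in\e^{-2\sum_i\lfloor\nu_i/\ell\rfloor}\O .
\end{equation}

\begin{prop}\label{singular}
Let $\nu\in Q^+\setminus\ell Q$. If $x\in\bar V_\nu$ is killed by all the $E_k$, then $x=0$.
\end{prop}

\begin{proof}
Consider the right ideal $I=\sum_kF_k\bar U^-$. It contains $F_i^{(m)}=[m]_i^{-1}F_iF_i^{(m-1)}$ whenever $\ell\nmid m$. We claim that $I$ is two-sided. For this we have to check that $F_i^{(m)}F_k\in I$ for $m\geq1$, and this is clear if $\ell\nmid m$ or $k=i$. In the remaining case $m\geq\ell>-a_{ik}$. By the higher order Serre relations, \cite[Corollary 7.1.7]{Lu}, the element $F_i^{(m)}F_k$ is then an $\cA$-linear combination of the $F_i^{(s)}F_kF_i^{(m-s)}$ with $0\leq s\leq-a_{ik}$. All of these lie in $I$, because $s<\ell$.

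It follows that the algebra $\bar U^-/I$ is generated by the $F_i^{(m)}$ with $\ell\mid m$. Therefore $\bar V_\nu=\sum_kF_k\bar V_{\nu-\alpha_k}$. So $x$ is orthogonal to $\bar V_\nu$, and $x=0$ by Theorem \ref{whit} (1).
\end{proof}

\begin{rem}
This proposition is the part we need of the isomorphism between $\bar V$ and the tensor product of the Steinberg module with the Frobenius twist of the classical Verma module, cf. \cite{AM} and \cite[Section 6.2]{An}. We have included a direct proof in order to cover even $\ell$.
\end{rem}

\subsection{The factorization}
We call $\nu\in Q^+$ \emph{restricted} if $\nu_i<\ell$ for all $i$. For such $\nu$ the part $\bar U^-_\nu$ of $\bar U^-$ of weight $-\nu$ is spanned by monomials $f=F_{k_1}\cdots F_{k_m}$. We write $f^*=E_{k_m}\cdots E_{k_1}$. For $x\in V_\beta$ we have
\begin{equation}\label{comm}
E_kfx=fE_kx+\sum_{s:\,k_s=k}\bigl[-1-(\beta+\alpha_{k_{s+1}}+\dots+\alpha_{k_m},\alpha_k^\vee)\bigr]_k\,F_{k_1}\cdots\widehat{F_{k_s}}\cdots F_{k_m}x .
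\end{equation}

Fix $\mu\in Q^+$. By \eqref{Ew} we have
\begin{equation}\label{small}
E_kw^\pm_{\ell\mu}\in\e V_\O\quad\text{for all }k.
\end{equation}
For restricted $\nu$ we define $T^\pm:\bar V_\nu\to\bar V_{\ell\mu+\nu}$ by $T^\pm(f\one)=f\bar w^\pm_{\ell\mu}$, $f\in\bar U^-_\nu$. Combining \eqref{period}, \eqref{comm} and \eqref{small} we get
\begin{equation}\label{ET}
E_kT^\pm=\sigma^{(\mu,\alpha_k)}\,T^\pm E_k .
\end{equation}
Let $\chi:Q\to\{\pm1\}$ be the character with $\chi(\alpha_k)=\sigma^{b_k(\mu)+d_k\mu_k+(\mu,\alpha_k)}$.

\begin{prop}\label{factor}
If $\nu$ is restricted, then $\bar w^\pm_{\ell\mu+\nu}=\chi(\nu)\,T^\pm\bar w^\pm_\nu$.
\end{prop}

\begin{proof}
We use induction on $|\nu|$, the case $\nu=0$ being clear. By \eqref{Ew} and \eqref{period},
$$E_k\bar w^\pm_{\ell\mu+\nu}=\sigma^{b_k(\mu)+d_k\mu_k}\,\xi^{\pm b_k(\nu)}[\nu_k]_k\,\bar w^\pm_{\ell\mu+\nu-\alpha_k}.$$
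By \eqref{ET} and the induction hypothesis we get the same vector when we apply $E_k$ to $\chi(\nu)T^\pm\bar w^\pm_\nu$. (Both are $0$ if $\nu_k=0$.) Now apply Proposition \ref{singular} to the difference.
\end{proof}

\begin{cor}\label{lucas0}
If $\nu$ is restricted, then $A_{\ell\mu+\nu}(\zeta)=A_{\ell\mu}(\zeta)A_\nu(\zeta)$.
\end{cor}

\begin{proof}
From \eqref{ET} we get by induction on $|\nu|$ that
$$\langle T^+x,T^-y\rangle=\sigma^{(\mu,\nu)}\langle\bar w^+_{\ell\mu},\bar w^-_{\ell\mu}\rangle\langle x,y\rangle\quad\text{for }x,y\in\bar V_\nu.$$
Moreover, $D(\ell\mu+\nu)-D(\ell\mu)-D(\nu)=\ell\bigl(2\sum_id_i\mu_i\nu_i-(\mu,\nu)\bigr)$. So the two signs cancel when we insert Proposition \ref{factor} into Theorem \ref{whit} (3).
\end{proof}

\subsection{The first order term}
Proposition \ref{factor} describes the two Whittaker vectors modulo $\e$. We shall now see that it determines their pairing modulo $\e^2$.

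Let $\nu$ be restricted. Choose monomials $f_1,\dots,f_m$ which form a basis of $\bar U^-_\nu$. For $\beta\in Q^+$ let $\Gamma(\beta)$ be the Gram matrix of the vectors $f_a\one'$ in the Verma module with highest weight $-\rho-\beta$ and generator $\one'$. This matrix is symmetric, and it is computed by iterating \eqref{comm}. The same iteration shows that for $x\in V_\beta$
\begin{equation}\label{straight}
f_b^*f_ax-\Gamma_{ab}(\beta)x\ \text{ is an $\cA$-linear combination of vectors }f'(f'')^*x,
\end{equation}
where $f'$ and $f''$ are non-empty monomials. By \eqref{period} we have $\bar\Gamma(\ell\mu)=\sigma^{(\mu,\nu)}\bar\Gamma(0)$. Hence $\Gamma(\ell\mu)$ is invertible over $\O$, by Theorem \ref{whit} (1).

Iterating \eqref{Ew} gives scalars $\phi^\pm_a(\beta)\in\cA$ with $f_a^*w^\pm_{\beta+\nu}=\phi^\pm_a(\beta)w^\pm_\beta$. We regard $\phi^\pm(\beta)$ as column vectors, and for $\beta\in\ell Q^+$ we set
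$$\Theta_\nu(\beta)={}^t\phi^+(\beta)\,\Gamma(\beta)^{-1}\phi^-(\beta),\qquad\Psi_\nu(\beta)=(-1)^{|\nu|}v^{D(\beta+\nu)-D(\beta)}\Theta_\nu(\beta).$$

\begin{prop}\label{first}
If $\beta\in\ell Q^+$ and $\nu$ is restricted, then
$$A_{\beta+\nu}(q)\equiv\Psi_\nu(\beta)A_\beta(q)\pmod{\e^2}.$$
\end{prop}

\begin{proof}
We drop the argument $\beta$ from $\Gamma$, $\phi^\pm$ and $\Theta_\nu$. Put $W=\langle w^+_\beta,w^-_\beta\rangle$ and
$$x^\pm=w^\pm_{\beta+\nu},\qquad y^\pm=\sum_a(\Gamma^{-1}\phi^\pm)_a\,f_aw^\pm_\beta .$$
By Proposition \ref{factor} we can write $\bar x^\pm=\sum_at_af_a\bar w^\pm_\beta$ with $t_a\in\C$. Apply $f_b^*$ and use \eqref{straight} and \eqref{small}. This shows that either $\bar w_\beta^\pm=0$ or $\bar\Gamma t=\bar\phi^\pm$. In both cases $x^\pm-y^\pm\in\e V_\O$. Consequently
\begin{equation}\label{square}
\langle x^+-y^+,x^--y^-\rangle\in\e^2\O .
\end{equation}
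By the definition of $\phi^\pm$ we have the exact equalities $\langle x^+,y^-\rangle=\langle y^+,x^-\rangle=\Theta_\nu W$. Next, \eqref{small} gives
$$\langle f'(f'')^*w^+_\beta,w^-_\beta\rangle=\langle(f'')^*w^+_\beta,(f')^*w^-_\beta\rangle\in\e^2\O$$
for non-empty monomials $f',f''$. So by \eqref{straight} we have $\langle f_aw^+_\beta,f_bw^-_\beta\rangle\equiv\Gamma_{ab}W$, and hence $\langle y^+,y^-\rangle\equiv\Theta_\nu W$, modulo $\e^2$. Expanding \eqref{square} we obtain $\langle x^+,x^-\rangle\equiv\Theta_\nu W\pmod{\e^2}$. We conclude by Theorem \ref{whit} (3).
\end{proof}

\begin{cor}\label{string}
Let $\mu\in Q^+$, $0\leq j<\ell$ and $h=(\mu,\alpha_i^\vee)$. Then
$$J_{\ell\mu+j\alpha_i}\equiv c_j(q_i^{\ell h};q_i)\,J_{\ell\mu}\pmod{\e^{2-2|\mu|}\O}.$$
\end{cor}

\begin{proof}
Take $\beta=\ell\mu$, $\nu=j\alpha_i$ and $f_1=F_i^j$. Then
$$\phi^\pm=v^{\pm jb_i(\beta)}\prod_{s=1}^j[\beta_i+s]_i,\qquad\Gamma=(-1)^j\prod_{s=1}^j[s]_i[\ell h+s]_i ,$$
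and $D(\beta+\nu)-D(\beta)=d_ij(2\beta_i-\ell h)$. Since $1-q_i^s=-v_i^s(v_i-v_i^{-1})[s]_i$ we get
$$\Psi_\nu(\beta)=\prod_{s=1}^j\frac{(1-q_i^{\beta_i+s})^2}{(1-q_i^s)(1-q_i^{\ell h+s})}=\frac{(q)_{\beta+\nu}^2}{(q)_\beta^2}\,c_j(q_i^{\ell h};q_i).$$
Now divide the congruence in Proposition \ref{first} by $(q)_{\beta+\nu}^2$, which has order $2|\mu|$.
\end{proof}

\section{The congruence modulo $\Phi_\ell(q)^3$}

We keep the notation from Section 3 and set
$$u=q^{\ell^2}=e^{\ell^2\e},\qquad\eta=\frac{\ell^2-1}{24}\,\ell^2\e^2 .$$

\subsection{Computations in rank one}
Consider the rational function
$$\pi(t)=\frac{(tq;q)_\ell}{1-t^\ell u}=\prod_{j=1}^{\ell-1}\frac{1-tq^j}{1-\zeta^jtq^\ell}.$$
The second expression shows that $\pi(q^{\ell h})\in1+\e\O$ for all $h\in\Z$. We put $\lambda=\pi(1)^2$.

Next we separate the polar part of $e(z;q)$. We write $e(z;q)=\mathsf P(z^\ell)\mathsf H(z)$, where
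$$\mathsf P(Z)=\exp\Bigl(-\sum_{k\geq1}\frac{Z^k}{\ell k(1-q^{\ell k})}\Bigr),\qquad\mathsf H(z)=\exp\Bigl(-\sum_{\ell\nmid m}\frac{z^m}{m(1-q^m)}\Bigr).$$
The coefficients $\mathsf H_s$ of $\mathsf H(z)=\sum\mathsf H_sz^s$ belong to $\O$. Finally, let
$$g(t)=\sum_{j=0}^{\ell-1}\mathsf H_{\ell-j}\,c_j(t;q).$$
Note that $g(q^{\ell h})\in\O$ for all $h\in\Z$.

\begin{lem}\label{one}
Let $h\in\Z$ and $m\in\Z_{\geq0}$.
\begin{enumerate}
\item $\pi(q^{\ell h})\equiv\pi(1)(1-h\eta)\pmod{\e^3}$.
\item $(q;q)_{\ell m}^2\in\lambda^m(u;u)_m^2\bigl(1-m(m-1)\eta+\e^3\O\bigr)$.
\item $\displaystyle g(1)=\frac1{\ell(1-q^\ell)}-\frac1{\lambda(1-u)}$, and $\displaystyle g(q^{\ell h})\equiv g(1)-\frac{h\eta}{1-u}\pmod{\e^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<j<\ell$ we have
$$\log\frac{1-\zeta^je^y}{1-\zeta^j}=r_jy+\tfrac12s_jy^2+\cdots,\qquad s_j=\frac{-\zeta^j}{(1-\zeta^j)^2}=s_{\ell-j}.$$
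The product of the $1-\zeta^je^y$ is $1+e^y+\dots+e^{(\ell-1)y}$. Comparing second derivatives of the logarithms gives $\sum s_j=(\ell^2-1)/12$. By symmetry $\sum js_j=\frac\ell2\sum s_j$. Now modulo $\e^3$
$$\log\pi(q^{\ell h})\equiv\e\sum_jr_j(j-\ell)+\frac{\e^2}2\sum_js_j\bigl((\ell h+j)^2-(\ell h+\ell)^2\bigr).$$
The part which depends on $h$ is $\ell h\e^2\sum_js_j(j-\ell)=-h\eta$. This proves (1). Statement (2) follows, because $(q;q)_{\ell m}=(u;u)_m\prod_{h=0}^{m-1}\pi(q^{\ell h})$.

For (3) we take the coefficient of $z^\ell$ in \eqref{rankone}. This gives
$$c_\ell(t;q)+g(t)-\frac1{\ell(1-q^\ell)}=t^\ell u\,c_\ell(t;q).$$
Hence we have the identity of rational functions
$$g(t)=\frac1{\ell(1-q^\ell)}-\frac1{(1-u)\pi(1)\pi(t)}.$$
Now use (1) and the fact that $\lambda\equiv1\pmod\e$.
\end{proof}

The lemma applies equally to $q_i=\zeta^{d_i}e^{d_i\e}$. We denote the corresponding objects by $\lambda_i$, $\mathsf P_i$, $\mathsf H_i$ and $g_i$. In this case $u$ is replaced by $u_i=u^{d_i}$ and $\eta$ by $d_i^2\eta$.

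\subsection{A recursion for the $J_{\ell\mu}$}
Set $Y_\mu=\lambda^\mu J_{\ell\mu}$, where $\lambda^\mu=\prod\lambda_i^{\mu_i}$. We show that these elements satisfy a small perturbation of the recursion \eqref{inv} with parameter $u$.

\begin{prop}\label{reduced}
For all $\mu\in Q^+$ we have, modulo $\e^{4-2|\mu|}\O$,
$$u^{N(\mu)}Y_\mu\equiv\sum_{\kappa\in Q^+}e_\kappa(u)Y_{\mu-\kappa}-\eta\sum_i\frac{d_i(\mu-\alpha_i,\alpha_i)}{1-u_i}\,Y_{\mu-\alpha_i}.$$
\end{prop}

\begin{proof}
We work with power series in $Z_1,\dots,Z_n$ over $\C((\e))$. Let $\F^k$ be the set of series in which the coefficient of each $Z^\mu$ lies in $\e^{k-2|\mu|}\O$. Then $\F^k\F^{k'}\subset\F^{k+k'}$ and $Z_i\in\F^2$. By \eqref{pole} the series $G=\sum_\mu J_{\ell\mu}Z^\mu$ belongs to $\F^0$.

Write $\prod_i\mathsf H_i(z_i)=\sum_\kappa\mathsf H_\kappa z^\kappa$, and put
$$G'=\sum_\mu\Bigl(\sum_\kappa\mathsf H_\kappa J_{\ell\mu-\kappa}\Bigr)Z^\mu .$$
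The equations \eqref{inv} for $\nu\in\ell Q^+$ say that
\begin{equation}\label{GP}
\sum_\mu u^{N(\mu)}J_{\ell\mu}Z^\mu=\prod_i\mathsf P_i(Z_i)\cdot G' .
\end{equation}

We first compute $G'$ modulo $\F^4$. By \eqref{pole} the term $\mathsf H_\kappa J_{\ell\mu-\kappa}$ has order at least $2\sum_i\lceil\kappa_i/\ell\rceil-2|\mu|$. So only $\kappa=0$ and $\kappa=(\ell-j)\alpha_i$ with $0\leq j<\ell$ contribute. In the second case $\ell\mu-\kappa=\ell(\mu-\alpha_i)+j\alpha_i$, and Corollary \ref{string} determines $J_{\ell\mu-\kappa}$ modulo $\e^{4-2|\mu|}\O$. Summing over $j$ we find
$$G'\equiv G+\sum_iZ_i\sum_\mu g_i\bigl(q_i^{\ell(\mu,\alpha_i^\vee)}\bigr)J_{\ell\mu}Z^\mu\pmod{\F^4}.$$
By Lemma \ref{one} (3) this means
$$G'\equiv\Bigl(1+\sum_ig_i(1)Z_i\Bigr)G-G''\pmod{\F^4},\quad\text{where}\quad G''=\eta\sum_{i,\mu}\frac{d_i(\mu,\alpha_i)}{1-u_i}J_{\ell\mu}Z^{\mu+\alpha_i}\in\F^3 .$$

The $k$-th term in $\log\mathsf P_i(Z_i)$ lies in $\F^{2k-1}$. In particular $\prod\mathsf P_i\in1+\F^1$, so this factor does not change $G''$ modulo $\F^4$. As $g_i(1)\in\O$ we also have $1+\sum g_i(1)Z_i\equiv\exp(\sum g_i(1)Z_i)$ modulo $\F^4$. The formula for $g_i(1)$ now gives, modulo $\F^4$,
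\begin{align*}
\prod_i\mathsf P_i(Z_i)\Bigl(1+\sum_ig_i(1)Z_i\Bigr)&\equiv\exp\Bigl(-\sum_i\Bigl(\frac{Z_i}{\lambda_i(1-u_i)}+\frac{Z_i^2}{2\ell(1-q_i^{2\ell})}\Bigr)\Bigr)\\
&\equiv\prod_ie(Z_i/\lambda_i;u_i).
\end{align*}
In the last step we used that $2\ell(1-q_i^{2\ell})$ and $2\lambda_i^2(1-u_i^2)$ have the same leading term $-4\ell^2d_i\e$.

Thus the right hand side of \eqref{GP} is congruent to $\prod_ie(Z_i/\lambda_i;u_i)\,G-G''$ modulo $\F^4$. Take the coefficient of $Z^\mu$ and multiply by $\lambda^\mu$. The extra factor $\lambda_i$ in the terms coming from $G''$ can be dropped, since $\lambda_i\equiv1\pmod\e$ and $G''\in\F^3$.
\end{proof}

\subsection{The congruence}
Define rational numbers $C(\mu)$ by $C(0)=0$ and
\begin{equation}\label{defC}
N(\mu)C(\mu)=\sum_id_i\mu_i^2\bigl(C(\mu-\alpha_i)+d_im_i(\mu)A(\mu-\alpha_i)\bigr).
\end{equation}
They do not depend on $\ell$.

\begin{thm}\label{cube}
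Let $\ell$ be admissible and let $\mu\in Q^+$. Then in $\Q[q]$ we have
$$A_{\ell\mu}(q)\equiv A_\mu(q^{\ell^2})-\frac{\ell^2-1}{24}(q^\ell-1)^2\,C(\mu)\pmod{\Phi_\ell(q)^3}.$$
If $R$ is simply laced, then $C(\mu)=D(\mu)A(\mu)$.
\end{thm}

\begin{proof}
Put $\Pi_\mu=\prod_i(1-u_i)^{2\mu_i}$ and $\delta_\mu=\Pi_\mu(Y_\mu-J_\mu(u))$. By Theorem \ref{integral} we have $\Pi_\mu J_\mu(u)\equiv A(\mu)/\mu!^2\pmod\e$. Define $L(\mu)\in\Q$ by $L(0)=0$ and
\begin{equation}\label{defL}
N(\mu)L(\mu)=\sum_id_i\mu_i^2\bigl(L(\mu-\alpha_i)+d_i(\mu-\alpha_i,\alpha_i)A(\mu-\alpha_i)\bigr).
\end{equation}
We claim that
\begin{equation}\label{delta}
\delta_\mu\equiv\eta\,L(\mu)/\mu!^2\pmod{\e^3}.
\end{equation}
This is clear for $\mu=0$. Let $\mu\neq0$ and assume the claim for smaller elements. Subtract \eqref{inv} with parameter $u$ from Proposition \ref{reduced} and multiply by $\Pi_\mu$. Modulo $\e^4$ we get
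$$(u^{N(\mu)}-1)\delta_\mu\equiv\sum_{\kappa\neq0}\Pi_\kappa e_\kappa(u)\,\delta_{\mu-\kappa}+\eta\sum_i(u_i-1)\,d_i(\mu-\alpha_i,\alpha_i)\,\Pi_{\mu-\alpha_i}Y_{\mu-\alpha_i}.$$
Here $\Pi_\kappa e_\kappa(u)\in\e^{|\kappa|}\O$, and $\delta_{\mu-\kappa}\in\e^2\O$ by induction. So only the terms $\kappa=\alpha_i$ matter, and for these $\Pi_\kappa e_\kappa(u)=u_i-1$. We divide by $u-1$ and use that $N(\mu)\neq0$. It follows that $\delta_\mu\in\e^2\O$ and that
$$N(\mu)\delta_\mu\equiv\eta\sum_id_i\,\frac{L(\mu-\alpha_i)+d_i(\mu-\alpha_i,\alpha_i)A(\mu-\alpha_i)}{(\mu-\alpha_i)!^2}\pmod{\e^3},$$
the sum being over those $i$ for which $\mu_i>0$. By \eqref{defL} this proves \eqref{delta}.

Now set $\psi(\mu)=\sum_id_i^2\mu_i(\mu_i-1)$. Lemma \ref{one} (2) and \eqref{delta} give, modulo $\e^3$,
$$A_{\ell\mu}(q)\equiv(u)_\mu^2\,Y_\mu\,(1-\psi(\mu)\eta)\equiv A_\mu(u)-\eta\bigl(\psi(\mu)A(\mu)-L(\mu)\bigr).$$
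We have $\psi(\mu)-\psi(\mu-\alpha_i)-d_i(\mu-\alpha_i,\alpha_i)=d_im_i(\mu)$. Together with \eqref{toda} and \eqref{defL} this shows that $\psi A-L$ satisfies \eqref{defC}, so it equals $C$. Also $\eta\equiv\frac{\ell^2-1}{24}(q^\ell-1)^2\pmod{\e^3}$. Hence the difference of the two sides in the theorem is a rational polynomial vanishing to third order at $\zeta$. It is therefore divisible by $\Phi_\ell(q)^3$.

Finally, if all $d_i=1$, then $DA$ satisfies \eqref{defC} because $D(\mu)-D(\mu-\alpha_i)=m_i(\mu)$.
\end{proof}

\section{Supercongruences}

\subsection{The congruences modulo $p^{3r}$}
The following deduction is a version of Gorodetsky's argument for $q$-Gauss congruences of order $3$, see \cite{Go}.

\begin{thm}\label{main}
Let $R$ be any irreducible root system and let $p\geq5$ be a prime. Then
$$A(p^r\nu)\equiv A(p^{r-1}\nu)\pmod{p^{3r}}$$
for all $\nu\in Q^+$ and all $r\geq1$.
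\end{thm}

\begin{proof}
Write $A_{p^r\nu}(q)=\sum_mt_mq^m$ with $t_m\in\Z$, and put $S_k(q)=\sum_mt_mm^kq^m$ for $k=0,1,2$. Let $\zeta$ have order $\ell=p^j$ with $1\leq j\leq r$. Then $\ell$ is admissible, and Theorem \ref{cube} with $\mu=p^{r-j}\nu$ gives
$$S_0(\zeta)+S_1(\zeta)\e+\tfrac12S_2(\zeta)\e^2\equiv A_\mu(e^{\ell^2\e})-\frac{\ell^2-1}{24}\ell^2\e^2C(\mu)\pmod{\e^3}.$$
So $S_k(\zeta)$ depends only on the order of $\zeta$. Let $\zeta_p$ have order $p$ and set $\Delta_k=S_k(1)-S_k(\zeta_p)$. The case $j=1$ shows that
$$\Delta_0=A(p^r\nu)-A(p^{r-1}\nu).$$

Let $a$ be prime to $p$. The sum of $\zeta^{-a}$ over all $\zeta$ of order $p^j$ is $-1$ for $j=1$ and $0$ for $j\geq2$. Therefore
$$p^r\sum_{m\equiv a\,(p^r)}t_mm^k=\sum_{\zeta^{p^r}=1}\zeta^{-a}S_k(\zeta)=\Delta_k .$$
In particular the $\Delta_k$ are integers, and
\begin{equation}\label{quadratic}
\Delta_2-2a\Delta_1+a^2\Delta_0=p^r\sum_{m\equiv a\,(p^r)}t_m(m-a)^2\equiv0\pmod{p^{3r}}.
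\end{equation}
As $p\geq5$ we may take $a=1,2,3$. The second difference of the left hand side is $2\Delta_0$, and the theorem follows.
\end{proof}

\begin{rem}
The same proof gives weaker results for the small primes. If $p=3$ and $R$ is not of type $G_2$, we take $a=1,2,4$ in \eqref{quadratic} and obtain the modulus $3^{3r-1}$. If $p=2$ and $R$ is simply laced, we take $a=-1,1,3$ and obtain the modulus $2^{3r-3}$. We make no claim when $p$ divides some $d_i$.
\end{rem}

\subsection{Lucas congruences}
For the Ap\'ery numbers $a_m$, congruences of the following two kinds go back to Gessel \cite{Ge}.

\begin{thm}\label{qlucas}
Let $\ell$ be admissible, let $\mu\in Q^+$ and let $\nu$ be restricted. Then the following hold in $\Z[q]$.
\begin{enumerate}
\item $A_{\ell\mu+\nu}(q)\equiv A(\mu)A_\nu(q)\pmod{\Phi_\ell(q)}$.
\item If $\ell$ is odd, then modulo $\Phi_\ell(q)^2$
$$A_{\ell\mu+\nu}(q)\equiv A_\mu(q^{\ell^2})\Bigl(A_\nu(q)+\sum_i\mu_i\bigl(A_{\ell\alpha_i+\nu}(q)-A_\nu(q)\bigr)\Bigr).$$
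\end{enumerate}
\end{thm}

\begin{proof}
Since $\Phi_\ell$ is monic it suffices to check these congruences modulo $\e$, respectively $\e^2$. Theorem \ref{cube} gives $A_{\ell\mu}(q)\equiv A_\mu(q^{\ell^2})\pmod{\e^2}$. So (1) follows from Corollary \ref{lucas0}.

For (2) we choose $\xi$ with $\xi^\ell=1$. By \eqref{Ew} and \eqref{comm}, $\Psi_\nu(\beta)$ is the value of a fixed rational function of $v$ and $v^{\beta_1},\dots,v^{\beta_n}$. This function is regular at $(\xi,1,\dots,1)$ because $\bar\Gamma(0)$ is invertible. For $\beta=\ell\mu$ we have $v^{\beta_i}=e^{\ell\mu_i\e/2}$. Hence modulo $\e^2$ the element $\Psi_\nu(\ell\mu)$ is an affine linear function of $\mu$. Recall that $A_0=A_{\ell\alpha_i}=1$. So by Proposition \ref{first} its values at $\mu=0$ and $\mu=\alpha_i$ are $A_\nu(q)$ and $A_{\ell\alpha_i+\nu}(q)$. Applying Proposition \ref{first} to a general $\mu$ we obtain (2).
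\end{proof}

Setting $\ell=p$ and $q=1$ we get

\begin{cor}\label{lucas}
Let $p$ be an admissible prime, let $\mu,\nu\in Q^+$ and suppose $\nu_i<p$ for all $i$. Then $A(p\mu+\nu)\equiv A(\mu)A(\nu)\pmod p$. If $p$ is odd, then
$$A(p\mu+\nu)\equiv A(\mu)\Bigl(A(\nu)+\sum_i\mu_i\bigl(A(p\alpha_i+\nu)-A(\nu)\bigr)\Bigr)\pmod{p^2}.$$
\end{cor}

\subsection{Complete intersections in flag manifolds}
Let $(n_{si})$ be a matrix of non-negative integers with $\sum_sn_{si}=2$ for all $i$. Put
$$B(\nu)=\frac{A(\nu)}{\nu!^2}\prod_s\Bigl(\sum_in_{si}\nu_i\Bigr)!.$$

\begin{cor}
The numbers $B(\nu)$ are integers, and $B(p^r\nu)\equiv B(p^{r-1}\nu)\pmod{p^{3r}}$ for all $p\geq5$ and $r\geq1$.
\end{cor}

\begin{proof}
The number $B(\nu)$ is $A(\nu)$ times a product of multinomial coefficients. The latter is a product of binomial coefficients $\binom{x+y}x$, where $x$ and $y$ are linear forms in $\nu$ with non-negative integer coefficients. Each factor satisfies the congruence, by Theorem \ref{main} for $R$ and for $A_2$ (see Section 6.1).
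\end{proof}

\begin{rem}
By Kim's theorem \cite{Ki} the numbers $A(\nu)/\nu!^2$ are the coefficients of the holomorphic solution of the quantum differential equations for the complete flag manifold with coroot system $R$. So $\sum B(\nu)z^\nu$ is the hypergeometric series attached to a Calabi--Yau complete intersection with multidegrees $(n_{si})_i$ in this manifold, cf. \cite{BCKS} for type $A$.
\end{rem}

\section{Small ranks}

In this section we compare our results with the known cases and give some numerical values. We write $A(\nu_1,\dots,\nu_n)$ for $A(\nu)$.

\subsection{Types $A_2$ and $A_3$}
In type $A_2$ we have $A(x,y)=\binom{x+y}x$, and $A_\nu(q)$ is the corresponding Gaussian binomial coefficient, see \cite[Example 1.1]{La}. Here $D(\nu)=xy$. Theorem \ref{cube} is then the $q$-Ljunggren congruence from \cite{St19}, and Theorem \ref{main} is the congruence of Ljunggren and Jacobsthal.

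In type $A_3$ we have $A(m,m,m)=a_m$, see \cite[Example 1.2]{La}. So Theorem \ref{main} contains Coster's theorem. On this diagonal $D=2m^2$, and the correction term in Theorem \ref{cube} is $\frac{\ell^2-1}{12}(q^\ell-1)^2m^2a_m$. This agrees with the one found in \cite{St19}.

\subsection{Type $B_2$}
Let $\alpha_1$ be the long root. The recursion reads
$$(2x^2-2xy+y^2)A(x,y)=2x^2A(x-1,y)+y^2A(x,y-1).$$
The diagonal $1,3,19,147,\dots$ is Ap\'ery's sequence for $\zeta(2)$, see \cite{OC}. For $\mu=\alpha_1+\alpha_2$ we find $A_\mu(q)=1+q+q^2$ and $C(\mu)=10$, whereas $D(\mu)A(\mu)=6$. So the last statement in Theorem \ref{cube} does not extend to this type. For $\ell=3$ the theorem gives
$$A_{3\mu}(q)\equiv1+q^9+q^{18}+10\,q\,\Phi_3(q)^2\pmod{\Phi_3(q)^3}.$$
At $q=1$ this says $147\equiv93\pmod{27}$. Since $147\not\equiv3\pmod{27}$, Theorem \ref{main} fails for $p=3$.

\subsection{Type $G_2$}
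Again let $\alpha_1$ be long. Then
$$(3x^2-3xy+y^2)A(x,y)=3x^2A(x-1,y)+y^2A(x,y-1),$$
and the values $A(m,m)$ for $m=0,1,\dots,6$ are
$$1,\quad4,\quad64,\quad1408,\quad37216,\quad1093504,\quad34467616 .$$
We have $A(5,5)-A(1,1)=2^2\cdot3^7\cdot5^3$. Thus the exponent in Theorem \ref{main} cannot be increased. Moreover, $A(6,1)=19$ and $A(1,6)=439$. So Corollary \ref{lucas} gives $A(6,6)\equiv4(4+15+435)\equiv16\pmod{25}$, in agreement with the last value above.

\end{document}
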